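# Approximating Edge-Disjoint Paths on Planar Acyclic Digraphs within o(log log k) is W[1]-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a digraph and $k$ terminal pairs, Max Disjoint Paths asks to link as many pairs as possible by disjoint paths. Włodarczyk (ISAAC 2024) proved that, on acyclic digraphs, approximating this problem within any constant is W[1]-hard with respect to $k$. We prove that this remains true for edge-disjoint paths on *planar* acyclic digraphs and for vertex-disjoint paths on *1-planar* acyclic digraphs, and that it holds there for every computable ratio $o(\log\log k)$. The second class cannot be replaced by planar digraphs, where the vertex-disjoint problem is FPT. The reduction is guided by a new hypergraph variant of Burling's construction. For unrestricted acyclic digraphs and constant ratios, we also reduce the growth of the parameter from doubly exponential to nearly quadratic.

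## 1 Introduction

The complexity of Disjoint Paths, parameterized by the number $k$ of terminal pairs, depends strongly on the graph class. The undirected problem is fixed-parameter tractable (FPT) [18], whereas the directed one is NP-hard for two pairs [12]. Acyclic digraphs (DAGs) lie in between: they admit an $n^{O(k)}$-time algorithm [12], but the problem is W[1]-hard [19].

Planarity separates the two notions of disjointness. Vertex-disjoint paths can be found in FPT time in all planar digraphs [11]. For edge-disjoint paths, Chitnis [8] proved W[1]-hardness on planar DAGs with in- and out-degrees at most two.

In Max Disjoint Paths some pairs may be left unconnected. In polynomial time one can achieve ratio $O(\sqrt n)$ on DAGs [6], and the exponent is optimal under standard assumptions [5]. We are interested in what can be achieved in FPT time.

**Hardness of FPT approximation.** Approximating $k$-Clique is W[1]-hard within any constant [14], and even within $k^{1-\varepsilon}$ [7]. Many other lower bounds were based on ETH or Gap-ETH. Refutations of these hypotheses have recently been announced [10, 16], which adds weight to results that need only FPT $\ne$ W[1].

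The closest result to ours is due to Włodarczyk [22], who proved that constant approximation of Max Disjoint Paths on DAGs is W[1]-hard and remarked that the proof extends to ratios $(\log k)^{o(1)}$. That reduction joins copies of an instance along random permutations. Its output is far from planar, and the new parameter is doubly exponential in the old one. The paper asks whether a constant approximation can be computed faster than in time $n^{O(k)}$.

Inapproximability is also known when all paths must be shortest paths [2, 9]. In particular, Chitnis, Thomas, and Wirth [9] studied this variant on planar and 1-planar graphs and excluded ratios below 2 under Gap-ETH.

**Our contribution.** We show that planarity does not help. A terminal pair is called a *request*, and a path connecting it *serves* the request. A digraph is *1-planar* if it can be drawn with at most one crossing per arc.

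**Theorem 1.** *Let $q\colon\mathbb N\to\mathbb N$ be computable with $q(k)=o(\log\log k)$. Given a DAG with $k$ requests, it is W[1]-hard to distinguish between the following cases:*

1. *some solution serves all the requests;*
2. *every solution serves fewer than $k/q(k)$ requests.*

*This holds for edge-disjoint paths on planar DAGs and for vertex-disjoint paths on 1-planar DAGs, even with in- and out-degrees at most two.*

Theorem 1 contains both the main theorem of [22] and the W[1]-hardness result of [8]. We are not aware of any earlier constant-factor hardness for these classes under FPT $\ne$ W[1].

Our second result gives a partial answer to the question about running time. We write $\omega(H)$ for the clique number of a graph $H$.

**Theorem 2.** *Fix an integer $q\ge2$. Given an $n$-vertex graph $H$ and an integer $r\ge 2$, one can compute in time $f(r)n^{O(1)}$ a DAG with $k$ requests, all of which can be served by vertex-disjoint paths if $\omega(H)\ge r$. Either one of the following can be ensured:*

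1. *$k=O(r^2\log r)$, and if $\omega(H)<r$ then every solution serves fewer than $k/q$ requests;*
2. *$k=O(r)$, and if $\omega(H)\le r/2$ then every solution serves fewer than $k/q$ requests.*

Thus a constant approximation in time $f(k)n^{o(\sqrt{k/\log k})}$ would solve $r$-Clique in time $f'(r)n^{o(r)}$. One running in time $f(k)n^{o(k)}$ would distinguish $\omega(H)\ge r$ from $\omega(H)\le r/2$ in time $f'(r)n^{o(r)}$.

**Techniques.** In a planar digraph, wherever two intended routes cross, a path may turn from one onto the other. We therefore need a system of curves in which a wrong turn can never be corrected. We call such a system *rigid*. At the same time, every large set of curves must form a grid somewhere that is big enough to test for a clique. The test uses the cycles of inequalities behind Grid Tiling with $\le$ [15] and the vertex splitting of [8].

A rigid system has no three pairwise crossing curves. So we need, at the least, triangle-free intersection graphs of curves without large independent sets. Walczak [20] obtained such graphs by weighting the construction of Burling [4], which was realized in the plane by Pawlik et al. [17]. However, this forces only a single crossing. Replacing each curve with parallel copies does not create a useful grid: if the copies are crossed from both sides, a path can move to another copy and later return.

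Instead, we build a system in which a family of new curves crosses several groups of old ones. Each group that contains enough served curves shrinks, by a fixed factor, the fraction of new curves that can be served. A potential argument turns this decay into a gap. We describe the system by a game tree, in the manner of Krawczyk and Walczak [13].

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$ and $\mathbb N=\{1,2,\dots\}$.

> **Max Disjoint Paths**  **Parameter:** $k$
>
> **Input:** A digraph and $k$ requests $(s_i,t_i)$.
>
> **Task:** Serve as many requests as possible with pairwise vertex-disjoint paths (in the edge variant, edge-disjoint paths).

We reduce from the W[1]-complete problem Clique: given a graph $H$ with vertex set $[n]$ and a parameter $r\ge2$, decide whether $\omega(H)\ge r$. A *label* is an element of $\Lambda=[r]\times\{+1,-1\}$.

**Geometric notation.** The $x$-axis points right and the $y$-axis points down. A curve is *monotone* if neither coordinate decreases along it. A *hook* consists of a horizontal segment directed right, followed by a vertical segment directed down. These segments are its *legs*, and one of them may be absent.

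**Two classical facts.** The first is a form of the minimax theorem.

**Fact 3.** *Let $\mathcal F$ be a nonempty family of subsets of a finite set $A$ and let $\varepsilon>0$. One of the following holds.*

1. *There is a random $I\in\mathcal F$ with $\mathbb P[\ell\in I]\ge\varepsilon$ for all $\ell\in A$.*
2. *There are nonnegative weights on $A$, of total 1, under which every member of $\mathcal F$ weighs less than $\varepsilon$.*

**Fact 4** (Bollobás [3]). *For every $\varepsilon>0$ there is $\Delta\ge 3$ for which there exist $\Delta$-regular graphs $F$ of arbitrarily large girth with independence number less than $\varepsilon|V(F)|$.*

## 3 The reduction

We first define the object that guides the reduction. It does not depend on $H$.

**Definition 5.** An *arrangement* is a finite set of hooks that meet only in proper crossings of a horizontal and a vertical leg, together with a partition of these crossings into *tiles*.

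A tile is given by some horizontal legs (its *rows*) and some vertical legs (its *columns*). Each row crosses each column, and the tile consists of these crossings. Along every leg, the crossings of one tile are consecutive. Each tile assigns a label to each of its rows and columns. A leg may have different labels in different tiles.

The arrangement is *rigid* if every hook is the only monotone curve between its endpoints within the union of all hooks.

Rows are ordered from top to bottom and columns from left to right. A sequence of labelled rows or columns is *rich* if it can be cut into three consecutive parts, each containing all $2r$ labels. A set $I$ of hooks has a *collision* if, in some tile, the rows belonging to $I$ are rich and the columns belonging to $I$ are rich.

**The instance.** Fix a rigid arrangement with positive integer weights $w$, and a graph $H$. Thicken every hook into a narrow *band*, so that distinct bands meet only in small *squares* around the crossings. Inside the band of a hook $\ell$ draw the following segments, directed right or down.

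- Along each leg, draw parallel *tracks*, each made of $w(\ell)$ consecutive segments running the full length of the leg. First comes one initial track. It is followed, for each tile in order along the leg, by tracks numbered $-n,\dots,n$ that belong to this tile. Tracks are placed from top to bottom, or from left to right. At the corner of $\ell$, the segments of its two legs all cross.
- On each leg, before every tile and after the last one, draw a *ramp*. It consists of $w(\ell)$ short perpendicular segments that cross all tracks of the leg and avoid the squares.

A point where two segments cross is a *junction*. Consider a row labelled $(x,\sigma)$ and a column labelled $(y,\tau)$ in a tile. For $u,v\in[n]$, the junctions between this tile's track $\sigma u$ of the row and its track $\tau v$ of the column are *open* if
$$
(x=y\text{ and }u=v)\quad\text{or}\quad(x\ne y\text{ and }uv\in E(H)). \tag{1}
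$$
All other junctions are *closed*.

The hook $\ell$ receives $w(\ell)$ requests. Their sources are the starting points of the first track of its first leg. Their sinks are the endpoints of the last track of its last leg. They are paired as they would be by non-crossing curves along the band. The number $k$ of requests is the total weight.

We turn this drawing into a digraph in two ways. In both, the endpoints of segments are vertices and the arcs follow the segments.

- *Edge variant.* Every junction becomes a vertex. Each closed junction is then split into two vertices joined by an arc, the first taking the incoming arcs and the second the outgoing ones. The incoming arcs arrive from the left and from above, so splitting preserves planarity.
- *Vertex variant.* Only closed junctions become vertices, and arcs cross at the open ones. Subdividing arcs makes the drawing 1-planar.

Both digraphs are acyclic, with in- and out-degrees at most two. In both, the paths of a solution trace monotone curves, no two of which share a closed junction.

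**Lemma 6.** *If $\omega(H)\ge r$, then all requests can be served in both variants.*

*Proof.* Let $v_1,\dots,v_r$ form a clique. We route the $w(\ell)$ paths of each hook $\ell$ side by side. A ramp lets them move disjointly from any track to any later one, along parallel staircases. They turn the corner in the same way.

In a tile where the leg has label $(x,\sigma)$, the paths use track $\sigma v_x$. The ramps make this possible because later tiles own later tracks. By (1), paths of different hooks meet only at open junctions, and both pass straight through. ∎

**Lemma 7.** *Take a solution in either variant and let $I$ be the set of hooks with at least one served request. Consider a tile, sets $R_1<R_2<R_3$ of its rows from $I$, and sets $C_1<C_2<C_3$ of its columns from $I$. Let $X\subseteq[r]$ be such that each of these six sets contains both labels $(x,+1)$ and $(x,-1)$ for every $x\in X$. Then $\omega(H)\ge|X|$.*

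*In particular, if $\omega(H)<r$ then $I$ has no collision.*

*Proof.* Choose one solution path for each $\ell\in I$. This path stays in the band of $\ell$. Otherwise, shrinking the bands back to hooks would give a second monotone curve between the endpoints of $\ell$, contrary to rigidity.

Let $i$ be a row and $j$ a column of the tile, both from $I$, with signs $\sigma_i$ and $\tau_j$. Their paths traverse the common square from left to right and from top to bottom, respectively. Hence they share a junction in this square, and it must be open. Fix such a junction. It lies on tracks $\sigma_iu_{ij}$ and $\tau_jv_{ij}$, for some $u_{ij},v_{ij}$ satisfying (1). Since the paths are monotone, $\sigma_iu_{ij}$ is nondecreasing in $j$ and $\tau_jv_{ij}$ is nondecreasing in $i$.

Fix $x\in X$. Consider rows $i<i'$ labelled $(x,+1),(x,-1)$ and columns $j<j'$ labelled $(x,-1),(x,+1)$, in this order. We have $u=v$ at the four corners. Monotonicity along $i$, $j'$, $i'$, and $j$ gives, in turn,
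$$
u_{ij}\le u_{ij'}\le u_{i'j'}\le u_{i'j}\le u_{ij}.
$$
So equality holds throughout. Consequently, $u$ is constant on row $i$ between $j$ and $j'$, and $v$ is constant on column $j$ between $i$ and $i'$.

Choosing $(i,i',j,j')$ from $R_2\times R_3\times C_1\times C_3$ yields a row $i_x\in R_2$ on which $u$ has a constant value $u_x$ throughout $C_2$. Choosing it from $R_1\times R_3\times C_2\times C_3$ yields a column $j_x\in C_2$ on which $v$ has a constant value $v_x$ throughout $R_2$.

Condition (1) at $(i_x,j_x)$ gives $u_x=v_x$. For distinct $x,y\in X$, condition (1) at $(i_x,j_y)$ then gives $u_xu_y\in E(H)$. Thus the vertices $u_x$ form a clique of size $|X|$. ∎

It remains to find an arrangement in which every heavy set has a collision. This is our main technical result, proved in Section 4.

**Theorem 8.** *For every $r\ge2$ there is a constant $c_r$ with the following property. Given $r$ and an integer $a\ge2$, one can compute a rigid arrangement with positive integer weights of total $k$, where $a\le k\le 2^{2^{c_ra}}$, in which every collision-free set weighs less than $2k/a$.*

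*Proof of Theorem 1.* Given $(H,r)$, apply Theorem 8 for $a=2,3,\dots$ until the resulting $k$ satisfies $a\ge2q(k)$. This search terminates because $k$ tends to infinity with $a$, while $a\ge(\log\log k)/c_r$ and $q(k)=o(\log\log k)$. Its running time and its outcome depend only on $r$.

Now build the instance described above, in time $f(r)n^{O(1)}$. If $\omega(H)\ge r$, all requests can be served by Lemma 6. Otherwise, by Lemma 7, the hooks with a served request form a collision-free set in every solution. Hence fewer than $2k/a\le k/q(k)$ requests are served. ∎

## 4 Constructing the arrangement

**Outline.** We draw hooks in a tree of nested regions called windows. Each window is crossed by a stack of vertical legs. Moving to a child window removes a prefix of the stack and replaces it with one new hook that crosses this prefix.

By Fact 3, it suffices to rule out a random collision-free set $I$ that contains each hook with probability at least $1/a$. Given such a set, we walk down the tree and steadily increase the expected number of members of $I$ in the stack, truncated at $6r$. Eventually this expectation exceeds $6r$, which is impossible.

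**Windows.** A *window* is an open half-strip $W=(x_0,\infty)\times Y$, where $Y$ is a bounded interval. When $W$ is created, the hooks that meet it do so only in vertical legs running from its top to its bottom. These hooks, listed from left to right, form the *stack* of $W$.

A *split* of $W$ is a partition of a prefix $S$ of the stack into $t\ge0$ nonempty intervals $S_1,\dots,S_t$. The empty prefix is allowed. A stack of length $s$ has $2^s$ splits.

To *expand* $W$, assign pairwise disjoint horizontal substrips of $W$ to its splits. For each split set $m=(2r)^{|S|+t}$ and proceed as follows in its substrip.

1. Choose $x_0<x'<x_{m+1}<x_m<\dots<x_1$. Here $x'$ is left of the whole stack, while $x_{m+1},\dots,x_1$ are right of $S$ and left of the rest of the stack.
2. Choose heights $y_1<\dots<y_m$ and, below them, disjoint closed intervals $Y_1<\dots<Y_m$ of positive length.
3. For $i\in[m]$, draw a hook $d_i$ from $(x',y_i)$ through $(x_i,y_i)$ to $(x_i,\max Y_i)$.
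4. Create the child windows $W(d_i)=(x_{i+1},\infty)\times\operatorname{int}Y_i$.

```
         S_1   S_2                 rest of the stack
         | |    |                       |  |
  d_1 ---+-+----+-----------+           |  |
  d_2 ---+-+----+------+    |           |  |
         | |    |      | ...|...........|..|...   W(d_1)
         | |    |      |                |  |
         | |    |   ...|................|..|...   W(d_2)
```

The hooks $d_1,\dots,d_m$ are pairwise disjoint, and among the earlier hooks each of them crosses exactly those in $S$. Of these new hooks, only $d_i$ meets $W(d_i)$: those with smaller indices end above it, and those with larger indices pass to its left. Therefore *the stack of $W(d_i)$ is obtained from the stack of $W$ by replacing $S$ with $d_i$.*

**Tiles.** Identify $d_1,\dots,d_m$ with the pairs $(f,g)$, where $f\colon S\to\Lambda$ and $g\in\Lambda^t$, so that pairs with the same $f$ are consecutive. For every $f$ and every $j\in[t]$, create a tile whose rows are the hooks $(f,\cdot)$ and whose columns are $S_j$. In this tile, the row $(f,g)$ has label $g_j$ and the column $\ell$ has label $f(\ell)$.

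Every new crossing lies in exactly one tile. No other horizontal leg meets $S$ between the heights $y_1$ and $y_m$, so the crossings of a tile are consecutive along each leg.

Let $\mathcal A_D$ be the arrangement obtained by starting from an empty window of depth 0 and expanding every window of depth less than $D$. Every stack has length at most $D$, so a window has at most $2^D(2r)^{2D}=(8r^2)^D$ children. The number $N$ of hooks thus satisfies
$$
N\le2\,(8r^2)^{D^2}. \tag{2}
$$

**Lemma 9.** *The arrangement $\mathcal A_D$ is rigid.*

*Proof.* Let $d$ be a hook whose vertical leg has abscissa $x_d$. Suppose that a monotone curve between the endpoints of $d$ leaves $d$. It must later return along another hook. It cannot return to the horizontal leg, since it would have to arrive from above its own starting point. So it reaches the vertical leg from the left, along a hook $e$.

Let $Z$ be the set of hooks drawn when expanding $W(d)$ and its descendants. Only these hooks cross the vertical leg of $d$, so $e\in Z$. As $d\notin Z$, the curve passed earlier from a hook outside $Z$ to a hook in $Z$. This happened inside $W(d)$, and hence on a member of the stack of $W(d)$.

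Since $d$ is the leftmost member of that stack, the point in question has abscissa at least $x_d$. But the curve later runs along $e$ at abscissae below $x_d$, contradicting monotonicity. ∎

Given a set $I$ of hooks, call a set $S$ *saturated* if $|S\cap I|\ge6r$. The next lemma shows that crossing many saturated intervals is expensive. Define
$$
\beta=1-\frac1{6r},\qquad p=(2r)^{-6r},\qquad\theta=1-p(1-\beta)<1.
$$

**Lemma 10.** *Let $I$ be collision-free. If a split has $J$ saturated intervals, then at most a $5\theta^J$-fraction of the hooks drawn for this split belong to $I$.*

*Proof.* Fix $f\colon S\to\Lambda$. Let $J_f$ be the number of indices $j$ for which $S_j\cap I$ is rich under $f$. Let $Z_f$ be the set of hooks $(f,g)$ in $I$, and cut it into three consecutive parts of size at least $\lfloor|Z_f|/3\rfloor$.

There is no collision, so for each of these $J_f$ indices $j$, some part omits a label in coordinate $g_j$. Hence one part omits a label in each of at least $J_f/3$ coordinates. Its size is at most
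$$
(2r)^t\Big(1-\frac1{2r}\Big)^{J_f/3}\le(2r)^t\beta^{J_f}.
$$
The right side is at least $(2r\beta)^t\ge1$. Therefore
$$
|Z_f|\le3(2r)^t\beta^{J_f}+2\le5(2r)^t\beta^{J_f}.
$$

Now choose $f$ uniformly at random. In a saturated interval, the first $6r$ members of $I$ spell out $\Lambda$ three times, in a fixed order, with probability $p$. This makes $S_j\cap I$ rich, and these events are independent for distinct intervals. The fraction in question is thus at most
$$
5\,\mathbb E\big[\beta^{J_f}\big]\le5(1-p+p\beta)^J=5\theta^J. \qquad∎
$$

We now fix the depth. Set
$$
K=\frac5{(1-\theta)^2},\qquad\eta=\frac1{a(K+1)},\qquad h_0=\Big\lfloor\frac{6r}{\eta}\Big\rfloor+1,\qquad D=3^{h_0}.
$$

**Lemma 11.** *There is no random collision-free set $I$ in $\mathcal A_D$ with $\mathbb P[\ell\in I]\ge1/a$ for every hook $\ell$.*

*Proof.* Suppose that $I$ is such a set. For a set $S$ of hooks let
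$$
\psi(S)=\mathbb E\big[\min(|S\cap I|,6r)\big].
$$

*Claim.* Let $0\le h\le h_0$ and let $W$ have depth at most $D-3^h$. By descending at most $3^h$ levels from $W$, one can reach a window whose stack consists of a prefix $S$ with $\psi(S)\ge h\eta$, followed by the entire stack of $W$.

For $h=h_0$ the claim gives $\psi(S)>6r$, a contradiction. We prove it by induction. For $h=0$, stay at $W$ and take $S=\emptyset$.

To pass from $h$ to $h+1$, first apply the claim for $h$ to add a prefix $P$ with $\psi(P)\ge h\eta$. Then apply it for $h,h-1,\dots,1$ to add further prefixes $Q_0,Q_1,\dots,Q_{h-1}$, one after another. With $Q_h=\emptyset$, we have
$$
\psi(Q_j)\ge(h-j)\eta\qquad(0\le j\le h).
$$
Let $W'$ be the window reached. We have descended at most $3^h+\sum_{i=1}^h3^i\le3^{h+1}-1$ levels, so one more step is available.

Let $X=P\cup Q_0\cup\dots\cup Q_h$ be the whole added prefix. If $\psi(X)\ge(h+1)\eta$, we are done, so assume otherwise. Let $U$ be the event that $P$ is saturated. The truncated count for $X$ is always at least that for $Q_j$. It is larger by at least one when $U$ holds and $Q_j$ is not saturated. Hence
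$$
\mathbb P[U\text{ and }Q_j\text{ is not saturated}]\le\psi(X)-\psi(Q_j)\le(j+1)\eta. \tag{3}
$$

Consider the split of $W'$ formed by the nonempty sets $Q_j$. Let $\varphi$ be the fraction of its hooks that belong to $I$. Let $j^*$ be the least index for which $Q_{j^*}$ is not saturated; it exists because $Q_h$ is empty. At least $j^*$ intervals are saturated, so $\varphi\le5\theta^{j^*}$ by Lemma 10. Together with (3), this gives
$$
\mathbb E[\varphi\cdot\mathbf 1_U]\le\sum_{j=0}^h5\theta^j\,\mathbb P[U\text{ and }j^*=j]\le5\eta\sum_{j\ge0}(j+1)\theta^j=K\eta.
$$

By averaging, some hook $d$ of this split satisfies $\mathbb P[d\in I\text{ and }U]\le K\eta$. The stack of $W(d)$ consists of $d$, then $P$, and then the stack of $W$. Finally,
$$
\psi(P\cup\{d\})=\psi(P)+\mathbb P[d\in I\text{ and not }U]\ge h\eta+\frac1a-K\eta=(h+1)\eta.
$$
This proves the claim and the lemma. ∎

*Proof of Theorem 8.* The arrangement $\mathcal A_D$ is rigid by Lemma 9. By Lemma 11 and Fact 3, there are nonnegative weights $\mu$ of total 1 with $\mu(I)<1/a$ for every collision-free $I$.

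Put $w(\ell)=\lfloor aN\mu(\ell)\rfloor+1$. The total weight $k$ satisfies $aN<k\le(a+1)N$, and every collision-free set weighs less than $2N<2k/a$. Integer weights with these properties can be found by exhaustive search.

Since $K$ depends only on $r$, we have $h_0=O_r(a)$. By (2), it follows that $\log\log k=O_r(a)$. ∎

## 5 Keeping the parameter small

Without planarity, the same tiles give a much smaller instance. We first build a grid in which any dense set of rows conflicts with any dense set of columns. As in [22], the necessary combinatorial object comes from a union bound.

Fix $q$ and an integer $g\in[r]$, and set
$$
y=\Big\lceil\frac{9r}{g}\ln(24eq)\Big\rceil,\qquad z=\max\Big(y,\Big\lceil4r\ln\frac{2er}{g}\Big\rceil\Big),
$$
$$
t=24qy,\qquad B=12qz,\qquad M=tB.
$$
A labelling $\lambda\colon[B]\to\Lambda$ *fails* on $Z\subseteq[B]$ if $\lambda(Z)$ omits at least $g$ labels.

**Lemma 12.** *There are labellings $\lambda_1,\dots,\lambda_t$ such that, for every $z$-element set $Z\subseteq[B]$, fewer than $y$ of them fail on $Z$.*

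*Proof.* Choose the labellings independently and uniformly. One labelling fails on a fixed $Z$ with probability at most
$$
\binom{2r}{g}\Big(1-\frac g{2r}\Big)^z\le\exp\Big(g\ln\frac{2er}g-\frac{gz}{2r}\Big)\le\exp\Big(-\frac{gz}{4r}\Big).
$$
There are at most $(12eq)^z(24eq)^y\le(24eq)^{2z}$ ways to choose $Z$ and $y$ indices. For each choice, all $y$ labellings fail with probability at most $\exp(-gzy/(4r))\le(24eq)^{-9z/4}$. The union bound finishes the proof. ∎

Such labellings can be found in time depending only on $r$ and $q$. Form an arrangement of $M$ horizontal and $M$ vertical segments, each of weight 1, that cross in a full grid. It is clearly rigid.

Divide the rows into $t$ blocks of $B$ consecutive ones, and do the same with the columns. Row block $i$ and column block $j$ form a tile, in which the rows are labelled by $\lambda_j$ and the columns by $\lambda_i$. Let $G$ be the vertex variant of the instance from Section 3.

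**Lemma 13.** *If a solution in $G$ serves at least $M/(2q)$ rows and at least $M/(2q)$ columns, then $\omega(H)\ge r-6(g-1)$.*

*Proof.* At least $t/(4q)=6y$ row blocks contain at least $B/(4q)=3z$ served rows each, and the same holds for columns. Select $6y$ such blocks of each kind. In every selected block choose three $z$-element sets of served rows or columns, one after another.

Each of these $36y$ sets is labelled by a failing labelling in fewer than $y$ tiles. The selected blocks span $36y^2$ tiles, so in one of them none of the six sets has a failing labelling. In this tile each of the six sets omits at most $g-1$ labels. Thus Lemma 7 applies with $|X|\ge r-6(g-1)$. ∎

*Proof of Theorem 2.* By Fact 4, fix a $\Delta$-regular graph $F$, depending only on $q$, with girth greater than $\Delta+1$ and independence number less than $|V(F)|/(2q)$. By Vizing's theorem (see [1]), color its edges properly with $1,\dots,\Delta+1$.

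For every edge of $F$ take a copy of $G$. Assign its rows to one endpoint and its columns to the other, and call them the *lines* of that endpoint. For $u\in V(F)$, order the copies incident with $u$ by color. For each $i\in[M]$, add an arc from the sink of the $i$-th line of $u$ in each copy to the source of its $i$-th line in the next copy. The request $(u,i)$ joins the source of this line in the first copy to its sink in the last copy.

The resulting digraph is acyclic and has $k=|V(F)|\cdot M$ requests. If $\omega(H)\ge r$, we serve them all by concatenating the solutions from Lemma 6.

Conversely, consider any path serving $(u,i)$. It visits copies of strictly increasing colors. The copies in which it enters on a line of one endpoint and leaves on a line of the other form a closed trail in $F$ with at most $\Delta+1$ edges. By the girth condition, this trail is empty. So the path enters and leaves every copy on lines of $u$. By monotonicity, the index of its line never decreases. This index equals $i$ at both ends, so the path serves the $i$-th line of $u$ in every copy incident with $u$.

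Suppose that a solution serves at least $k/q$ requests. Then at least $|V(F)|/(2q)$ vertices have at least $M/(2q)$ served requests each. Two of them are adjacent, and Lemma 13 gives $\omega(H)\ge r-6(g-1)$.

For $g=1$ we obtain $\omega(H)\ge r$ and $k=O(r^2\log r)$. For $g=\lceil r/12\rceil$ we obtain $\omega(H)>r/2$ and $k=O(r)$. ∎

## 6 Conclusion

Unless FPT $=$ W[1], edge-disjoint paths on planar DAGs admit no FPT approximation with a computable ratio $o(\log\log k)$. This is essentially the limit of rigid arrangements of hooks. Their intersection graphs are triangle-free, because three pairwise crossing hooks give one of them a detour. By a theorem of Walczak [21], they can therefore be colored with $O(\log\log k)$ colors, and all requests of one color class can always be served. We do not know a matching algorithm. Does the planar problem admit a polylogarithmic FPT approximation?

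Theorem 2 does not fully settle the question of [22]. If exact $r$-Clique has no $f(r)n^{o(r)}$-time algorithm, exponents between $\sqrt{k/\log k}$ and $k$ remain possible for constant approximation on DAGs. By the second part of the theorem, a tight lower bound for approximating Clique would close this gap.
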